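# The cop-win threshold for random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor and in every dimension $d\ge2$, the radius at which one cop can catch a robber on the random geometric graph in $[0,1]^d$. The threshold is $n^{-1/5}$ for $d=2$ and $(\log n/n)^{1/(3d-1)}$ for $d\ge3$. In the plane, the previous lower and upper bounds were of order $n^{-1/2}\log n$ and $(\log n/n)^{1/5}$.

## 1. Introduction

Let $G_d(n,r)$ be the graph on $n$ independent uniform points of $[0,1]^d$, with two points adjacent when their distance is at most $r$. In the game of cops and robbers, the cops and then the robber choose vertices. The two sides then alternate, each player moving along an edge or staying put. A graph is *cop-win* if one cop can force a capture.

Write $N[v]$ for the closed neighbourhood of $v$. A finite graph is cop-win if and only if it can be reduced to one vertex by repeatedly deleting a *dominated* vertex, that is, a vertex $v$ with $N[v]\subseteq N[c]$ for some $c\neq v$ [10, 12]. We write "whp" for "with probability tending to 1".

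**Previous results.** Beveridge, Dudek, Frieze and Müller [3] proved that, for suitable constants $K_i>0$, whp $G_2(n,r)$

- has cop number at most 2 if $r\ge K_1(\log n/n)^{1/4}$;
- is cop-win if $r\ge K_2(\log n/n)^{1/5}$;
- is not cop-win if $r\le K_3\,n^{-1/2}\log n$.

Alon and Prałat [1] obtained the second statement independently. They also showed that, for each $d\geq 2$, the graph $G_d(n,r)$ is whp cop-win when $r^{3d-1}\ge C_d\log n/n$. To my knowledge these bounds have not been improved. They leave the exponent of the threshold undetermined in every dimension $d\ge2$.

**Theorem 1.** *Put*
$$r_2(n)=n^{-1/5},\qquad r_d(n)=(\log n/n)^{1/(3d-1)}\quad(d\ge3).$$
*For every $d\ge2$ there are constants $0<a_d<A_d$ such that, for every sequence $r=r(n)$:*

1. *if $r\le a_d\,r_d(n)$, then whp $G_d(n,r)$ is not cop-win;*
2. *if $r\ge A_d\,r_d(n)$, then whp $G_d(n,r)$ is cop-win.*

Part 2 for $d\ge3$ is the theorem of Alon and Prałat. The new results are part 1 in all dimensions and part 2 in the plane. Thus the logarithm in their bound is necessary exactly when $d\ge3$. I do not determine whether the threshold has a sharp constant.

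Two consequences are immediate.

- By [3], the cop number of $G_2(n,r)$ is whp **exactly 2** for $K_1(\log n/n)^{1/4}\le r\le a_2n^{-1/5}$.
- Müller and Stehlík [9] proved that the clique complex of $G_d(n,r)$ is whp contractible for $r\ge C(\log n/n)^{1/d}$. A clique complex is strongly collapsible, in the sense of [2], exactly when its graph is cop-win. So Theorem 1 gives the threshold for strong collapsibility of these random Vietoris–Rips complexes, and it is polynomially larger than the threshold for contractibility.

**Method.** For $d\ge3$ the robber has a continuum of tangential escape directions, and the lower bound is short (Section 3). In the plane he has only two, and we need a global construction (Section 5).

We build rings in which every vertex is the innermost common neighbour of two other vertices of the ring. A cop who covers both of these escapes must stand farther from the centre than the robber, who can then flee inwards. The rings are assembled from long optimal paths. We estimate these paths by a martingale method in the spirit of Kesten [7]. We glue them by the idea of Lipschitz percolation [5], which was used for interface pinning in [6].

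The planar upper bound (Section 6) dismantles the graph towards the centre, as in [3]. Without the logarithm there are many local obstructions. We handle them by renormalisation (compare [4]), using sliding parabolas as in the Alexandrov–Bakelman–Pucci method.

## 2. Preliminaries

Rescale so that the connection radius is 1 and the cube has side $L=1/r$ and centre $0$. The density of points is then $\lambda=nr^d$. Let $\Pi$ be a Poisson process of intensity $\lambda$ on $\mathbb R^d$. Balls $B(z,\rho)$ are closed. The letters $C,\kappa$ denote positive constants, depending at most on $d$, which may change between occurrences.

We use three standard facts; see [8, 11].

**(F1)** An event concerning the points in the cube is at most $C\sqrt n$ times as likely for $n$ uniform points as for $\Pi$. If it concerns a region occupying a fraction $p\le1/2$ of the cube, the factor is at most $C$. The latter holds because the likelihood ratio, given $k$ points in the region, is $\mathbb P(\mathrm{Po}(n-np)=n-k)/\mathbb P(\mathrm{Po}(n)=n)$.

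**(F2)** (Mecke's formula.) The expected number of $k$-tuples of distinct points of $\Pi$ with a given property is $\lambda^k$ times the integral, over $z_1,\dots,z_k$, of the probability that this tuple has the property in $\Pi\cup\{z_1,\dots,z_k\}$.

**(F3)** Suppose $\lambda\operatorname{vol}E=m$ and $\lambda\operatorname{vol}Z(z)\le m'$ for all $z\in E$. With probability at least $me^{-m-m'}$, the set $E$ contains a point $z\in\Pi$ with no other point of $\Pi$ in $Z(z)$.

A *refuge* is a set $S$ of at least two vertices such that, for every $v\in S$ and every neighbour $c\ne v$ of $v$ in the whole graph, $S$ meets $N[v]\setminus N[c]$. A graph with a refuge is not cop-win: the robber can start in $S$ outside the cop's closed neighbourhood, and he can restore this condition after every cop move.

If $\lambda$ is bounded, the graph whp has an isolated vertex [11]. By passing to subsequences, we may therefore assume $\lambda\to\infty$ when proving part 1.

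## 3. The lower bound for $d\ge3$

For $v\neq0$ write $\nu=v/|v|$. Given $R$, put $\delta=1/R$ and
$$Z(v)=\{v+s\nu+\tau:\ |s|\le5\delta,\ \tau\perp\nu,\ |\tau|\le12\delta^2\}.$$
Its volume is a constant multiple of $R^{-(2d-1)}$. Choose $R$ so that $\lambda\operatorname{vol}Z(v)=\frac1{10}\log R$. Then $R\to\infty$. Since $\lambda\le a_d^{3d-1}L^{2d-1}\log n$ and $\log n=O(\log L)$, we have $R\le L/4$ if $a_d$ is small.

Let $S$ consist of the points $v\in\Pi\cap B(0,R)$ with no other point in $Z(v)$. We show that $S$ is whp a refuge.

Fix $v\in B(0,R)$ and $c=v+s\nu+\tau\notin Z(v)$, where $\tau\perp\nu$. Consider the points
$$w=v+\rho\big(-\psi\nu+\sqrt{1-\psi^2}\,e\big),\qquad 1-\delta^2\le\rho\le1,\quad\delta\le\psi\le2\delta,$$
where $e\perp\nu$ is a unit vector with $\langle e,\tau\rangle\le-|\tau|/2$. The quantity $|w|^2=|v|^2-2\rho\psi|v|+\rho^2$ is convex in $|v|$, and it is at most $R^2$ at $|v|=0$ and at $|v|=R$. So $w\in B(0,R)$. Moreover
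$$|w-c|^2\ge1-2\delta^2+s^2-4\delta|s|+|\tau|/2>1,$$
because $|s|>5\delta$ or $|\tau|>12\delta^2$.

The allowed vectors $e$ include a cap of angular radius $\pi/3$ in a sphere of dimension $d-2\ge1$. Choose $\kappa R$ subcaps of radius $\delta$ at mutual distances at least $100\delta$. Each gives a set of points $w$ of volume at least $\kappa\delta^{d+1}\ge1/\lambda$. By (F3), each of these sets meets $S$ with probability at least $R^{-1/10}/3$. These events are independent, and adding $v$ and $c$ to $\Pi$ does not affect them.

Hence $S$ contains no such $w$ with probability at most $\exp(-\kappa R^{9/10})$. The expected number of adjacent pairs $(v,c)$ with $v\in B(0,R)$ is polynomial in $R$. The same independent trials show that $|S|\ge2$ whp. By (F2), $S$ is whp a refuge. This event depends only on the points in $B(0,R+1)$, so (F1) completes the proof. ∎

## 4. A layered model

From now on $d=2$. Points of $\mathbb Z\times\mathbb R^2$ are written $p=(t,x,y)$, where $t$ is the *layer* and $y$ is the *height*. If $t(q)-t(p)=\varepsilon\in\{-1,1\}$, define the *slack*
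$$b(p,q)=-\varepsilon\,(x(q)-x(p))-(y(q)-y(p))^2,$$
and call $p,q$ *joined* if $b(p,q)\ge0$.

Slack, and area within layers, are preserved by translations, by the reflection $(t,x,y)\mapsto(-t,-x,y)$, and by the shears
$$\mathrm{sh}_\theta(t,x,y)=(t,\ x-2\theta y-\theta^2t,\ y+\theta t).$$

A *path* is a sequence $p_i,\dots,p_j$ of points in consecutive increasing layers, with consecutive points joined. Its *loss* is $x(p_i)-x(p_j)$. The loss is at least the sum of the squared height increments, so
$$|y(p_j)-y(p_i)|^2\le(j-i)\cdot\text{loss}.\tag{1}$$

The *lens* of two points in layers $t-1$ and $t+1$ is the set of points of layer $t$ joined to both. If some point of the lens has total slack at least $s$ to the two points, then the lens has area at least $\int(s-2u^2)_+\,du=\kappa s^{3/2}$.

To relate this to the plane, fix $\delta>0$ and $z\ne0$. Let $\nu=z/|z|$, let $e$ be its rotation by $90^\circ$, and put
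$$\Phi_z(t,x,y)=z+(t+\delta^2x/2)\,e+\delta y\,\nu .$$
For $p,q$ in consecutive layers,
$$|\Phi_z(p)-\Phi_z(q)|^2=1-\delta^2b(p,q)+\tfrac14\delta^4(x(p)-x(q))^2.\tag{2}$$
On $\{|x|<\delta^{-2}\}$, the process $\Pi$ pulls back to independent Poisson processes of intensity $\mu=\lambda\delta^3/2$, one in each layer. In the *layered model*, $(P_t)_{t\in\mathbb Z}$ are independent Poisson processes of intensity $\mu$ on the entire layers.

## 5. The lower bound in the plane

Take $\delta=(2/\lambda)^{1/3}$, so that $\mu=1$ and $\delta\to0$. We will fix a large integer $D$, then a large constant $A$, and finally let $\delta\to0$. The constants $C,C_i,\kappa$ do not depend on $D$ or $A$. Sections 5.1–5.3 take place in the layered model.

### 5.1 Optimal paths

Let $\mathcal A_k$ be the set of endpoints of paths $p_1,\dots,p_k$ with $p_i\in P_i$ and $x(p_1)\le0$. Put
$$g_k=\max_{p\in\mathcal A_k}\big(x(p)-y(p)^2\big),\qquad m_k=\max_{p\in\mathcal A_k}\big(x(p)-y(p)^2/3\big).$$
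The maxima are almost surely attained, and $g_k\le m_k\le0$.

**Lemma 2.** *For large $k$ we have $\mathbb Eg_k\ge-Ck$, $\ \mathbb E(m_k-g_k)\le C$, and $\operatorname{Var}g_k\le Ck\log^2k$.*

*Proof.* A *greedy step* goes to the joined Poisson point of the next layer with the largest $x$. Its loss $\chi$ satisfies $\mathbb P(\chi>s)=\exp(-\frac43s^{3/2})$. Its height increment $u$ is symmetric, and $u^2\le\chi$. Successive greedy steps are independent. Starting from the origin gives
$$|g_k|\le\sum\chi_i+\Big(\sum u_i\Big)^2 .$$
Hence $\mathbb E|g_k|\le Ck$ and $\|g_k\|_4\le Ck^2$.

Next let $p$ attain $m_k$, and put $\theta=-y(p)/3$. From $p$ take two steps that are greedy in the coordinates sheared by $\theta$. They have height increments $\theta+u_i$ and losses $\chi_i+2\theta u_i+\theta^2$, with $(\chi_i,u_i)$ distributed as above. Therefore
$$g_{k+2}\ge x(p)-3\theta^2-\chi_1-\chi_2-(u_1+u_2)^2\ge m_k-3(\chi_1+\chi_2).$$
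Deleting the first two points of a path shows that $\mathbb Eg_{k+2}\le\mathbb Eg_k$. This proves the second claim.

For the variance, note that $g=g_k$ is the largest $x$ for which some path runs from the line $\{t=0,\,x=0\}$ to $(k+1,x,0)$ using Poisson points in layers $1,\dots,k$. Fix $1\le j\le k$. Define $g^s$ in the same way, except that the point in layer $j$ is arbitrary and its step to layer $j+1$ must have slack at least $s$. Then $g^s\le0$ does not depend on $P_j$, and $g\le g^0$.

Let $\mathcal F_j=\sigma(P_1,\dots,P_j)$ and $Y=\mathbb E[g^0\mid\mathcal F_{j-1}]$. Translating the layers after $j$ shows that $\mathbb E[g^s\mid\mathcal F_j]=Y-s$. Thus
$$0\le Y-\mathbb E[g\mid\mathcal F_j]\le s+\mathbb E[(g^s-g)_+\mid\mathcal F_j].$$

On an optimal path for $g^s$, the points in layers $j\pm1$ have a lens of area at least $\kappa s^{3/2}$. If $P_j$ meets this lens, then $g\ge g^s$. So for $s=\log k$,
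$$\|(g^s-g)_+\|_2\le\|g\|_4\exp(-\kappa s^{3/2})\le1.$$
Since $Y$ is $\mathcal F_{j-1}$-measurable, the $j$th martingale difference of $g$ has $L^2$ norm at most $\log k+1$. Summing the squares proves the claim. ∎

### 5.2 Summits

A Poisson point is *held* by two points in the neighbouring layers if it is the lowest Poisson point of their lens. A Poisson point $q$ is a *summit* if there is a path $p_{-D},\dots,p_D$ of Poisson points, with $p_0=q$, such that

- $p_i$ is held by $p_{i-1},p_{i+1}$ for $|i|<D$;
- the loss is at most $C_0D$;
- $y(p_i)\le y(q)-4D$ for $|i|\ge D/2$.

The constant $C_0$ is fixed in the next proof. Whether $q$ is a summit depends only on points whose $x$-coordinate is within $C_0D$ of $x(q)$. Put $W=D^{3/5}$.

**Lemma 3.** *For large $D$ there are an event of probability at least $1/(9W)$ and, on this event, a unit square $Q\subseteq[-W,W+1]\times[0,1]$ in layer $0$, both determined by $(P_t)_{t\ne0}$, with the following property. If $q\in P_0\cap Q$ is the only point of $P_0$ within distance $C$ of $Q$, then $q$ is a summit.*

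*Proof.* Apply Lemma 2 with $k=D$, relabelling the layers as $-D,\dots,-1$. Write $g=g_D$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$,
$$|g-\mathbb Eg|\le W\quad\text{and}\quad m_D-g\le C_1.$$
Assume this event. The point attaining $g$ has $\frac23y^2\le C_1$. It is therefore joined to every point $q$ of layer 0 with $0\le y(q)\le1$ and $x(q)\le g-C_2$.

Fix a constant $C_3$, and suppose also that $x(q)\ge g-C_3$. Any $p\in\mathcal A_D$ joined to $q$ satisfies
$$g-C_3+(y(p)-y(q))^2\le x(p)\le g+C_1+y(p)^2/3.$$
So $|y(p)|$ and $x(p)-x(q)$ are bounded in terms of $C_1$ and $C_3$.

Choose a path $p_{-D},\dots,p_{-1},p_0=q$ with $x(p_{-D})\le0$, using Poisson points in the negative layers. Among the finitely many such paths with the same endpoints, take one that minimises the sum of the heights. Then every interior point is held by its two neighbours. For large $D$ the loss is at most $C_4D$, where $C_4$ does not depend on $C_3$. By (1), $|y(p_i)-y(q)|\le\sqrt{C_4}\,D$.

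Set $\theta=2\sqrt{C_4}+8$ and $C_3=C_2+2\theta+4$. Apply $\mathrm{sh}_\theta$. It preserves the law of the process and the order of heights within each layer. The image of the set of allowed points $q$ contains $[g-C_3,g-C_3+4]\times[0,1]$.

After a deterministic translation in $x$, we have shown the following. With probability at least $1/2$, the negative layers determine a number $\xi^-\in[-W,W]$ such that every $q\in[\xi^--2,\xi^-+2]\times[0,1]$ ends a path $p_{-D},\dots,p_{-1},q$ with

- all interior points held by their neighbours;
- loss at most $CD$, and $x(p_{-1})-x(q)\le C$;
- $y(p_i)\le y(q)-4D$ for $i\le-D/2$.

By reflection, the positive layers independently give $\xi^+$ with the mirror-image property. Averaging over $|\tau|\le2W+1$ gives a deterministic $\tau$ such that, with probability at least $1/(8W+4)$, both constructions succeed and $|\xi^++\tau-\xi^-|\le1$. Translate the positive layers by $\tau$, which again preserves the law, and take $Q=[\xi^-,\xi^-+1]\times[0,1]$.

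For $q\in Q$, concatenate the two paths. The total loss is at most $C_0D$ for an absolute constant $C_0$. Since $x(p_{-1})-x(p_1)$ is bounded, the lens of $p_{-1},p_1$ lies within bounded distance of $q$. If $q$ is the only Poisson point there, then $q$ is held as well. ∎

### 5.3 Moving up and moving down

Put $\beta=D^{9/20}$. A Poisson point is *free* if its layer contains no other Poisson point in the rectangle $|\Delta x|\le\beta$, $|\Delta y|\le\beta/D$ centred at it. This rectangle has area $4D^{-1/10}$.

A *gadget* at $v$ is a finite set $T\ni v$ of Poisson points, some of which are designated as *ends*, such that:

- $v$ is not an end;
- every end is free;
- every other point of $T$ is held by two points of $T$.

It is an *up-gadget* if all its ends have height at least $y(v)+D$. It is a *down-gadget* if all its ends have height at most $y(v)-D$.

**Lemma 4.** *Add $v=(0,0,0)$ to $P_0$, and let $D$ be large. Outside an event of probability at most $\eta=\exp(-\kappa D^{1/4})$, if $v$ is free then it has both an up-gadget and a down-gadget. Their points, lenses and rectangles lie in $\{|t|\le D+1,\ |x|\le4D^2,\ |y|\le C_5D\}$.*

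*Proof.* Let
$$J^\pm=\{q:\ t(q)=\pm1,\ \ 2D^2\le\mp x(q)\le3D^2,\ \ y(q)>0,\ \ 0\le b(v,q)\le\beta\}.$$
Heights in $J^\pm$ lie in $[D,2D]$.

If $v$ is free, then any pair $q^\pm\in J^\pm$ holds $v$. Indeed, a point $(0,x,y)$ of their lens with $y\le0$ satisfies
$$\pm x+2y\,y(q^\pm)-y^2+b(v,q^\pm)\ge0$$
for both signs. Hence $|x|+2D|y|\le\beta$, and the point lies in the rectangle of $v$.

Choose $\kappa D$ intervals of length $D$ in the $x$-range of $J^+$, at mutual distances greater than $(2C_0+2)D$. The piece of $J^+$ over one interval lies in a $D\times1$ rectangle. Its vertical sections have length at least $\beta/(4D)=\frac14D^{-11/20}$. By (F3), each piece independently contains a free point with probability at least $1/3$. The same holds for $J^-$. This gives an up-gadget $\{v,q^-,q^+\}$ except with probability $e^{-\kappa D}$.

For the down-gadget, place $\lfloor D/(4W)\rfloor$ translates of the rectangle of Lemma 3 in each $D\times1$ rectangle, at mutual distances at least $W$. For a given piece, let $X$ count the translates for which the event of Lemma 3 occurs. Then $X\le D^{2/5}$ and $\mathbb EX\ge\kappa D^{-1/5}$.

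Condition on all layers other than layer 1. Each of the $X$ squares independently produces a summit in $J^+$, in the manner of Lemma 3, with probability at least $\kappa D^{-11/20}$. As $XD^{-11/20}\le1$, the piece contains a summit with probability at least
$$\kappa D^{-11/20}\,\mathbb EX\ge\kappa D^{-3/4}.$$
The events that different pieces contain summits are independent, and adding $v$ does not affect them. So both $J^+$ and $J^-$ contain summits, except with probability $\exp(-\kappa D^{1/4})$.

We also need free points on the summit paths. The integral of $e^{-\text{loss}}$ over all possible single steps from a point is $\int_0^\infty e^{-b}db\int e^{-u^2}du=\sqrt\pi$. Consider paths of $D$ steps that start or end in $J^+\cup J^-$, have loss at most $C_0D$, and have no free point at $D/2$ or more steps from that endpoint. By (F2), their expected number is at most
$$CD^2\,e^{C_0D}\,\pi^{D/2}\,(4D^{-1/10})^{D/2}\le e^{-D}.$$

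If there is no such path, take one summit in each of $J^\pm$. Truncate each of the two summit paths on both sides at a free point with $|i|\ge D/2$. The four ends have height at most $2D-4D$. Together with $v$, the truncated paths form a down-gadget. The stated coordinate bounds follow from (1). ∎

### 5.4 Returning to the plane

Let
$$\mathcal W=\{|t|\le2D,\ |x|\le5D^2,\ |y|\le(C_5+1)D\},\qquad\omega=D\delta/2.$$
Call a vertex $v\in\Pi$

- *free* if $\Phi_v(\{0\}\times[-\beta,\beta]\times[-\beta/D,\beta/D])$ contains no other vertex;
- *separated* if $B(v,\delta^2)$ contains no other vertex;
- *held* by $w,w'$ if it is the unique vertex of smallest norm in $B(w,1)\cap B(w',1)$.

Define a planar gadget at $v$ as before, using these notions. We also require that all its vertices are separated, and that all the rectangles, discs and lenses involved lie in $\Phi_v(\mathcal W)$. The ends of an up-gadget must have norm at least $|v|+\omega$, and those of a down-gadget norm at most $|v|-\omega$.

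A vertex is *bad* if it is free but lacks one of the two gadgets. This depends only on $\Pi\cap\Phi_v(\mathcal W)$.

**Lemma 5.** *Given large $D$, there is $A\ge D^3$ such that, for all small $\delta$ and all $|z|\ge A/(2\delta)$, the point $z$ is bad in $\Pi\cup\{z\}$ with probability at most $2\eta$.*

*Proof.* For small $\delta$, the pull-back of $\Pi$ to $\mathcal W$ is exactly the layered model there. Fix a configuration in which the origin has both gadgets of Lemma 4. Almost surely it is finite, no slack is zero, and no two heights are equal. Let $\delta\to0$ and $\delta|z|\to\infty$.

By (2), joined points eventually become adjacent. Also by (2), each Euclidean lens is contained in the image of the corresponding layered lens. Uniformly on $\mathcal W$,
$$|\Phi_z(p)|=|z|+\delta\,(y(p)+o(1)).$$
Hence held points remain held, and the ends have the required norms.

The radial directions at $z$ and $\Phi_z(p)$ differ by an angle $o(\delta)$. So the pulled-back rectangle of $\Phi_z(p)$ converges to the layered rectangle of $p$, and free points remain free. For $z$ itself the two notions of freeness coincide. Since the heights are distinct, the gadget vertices are eventually separated.

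Thus both gadgets eventually become planar gadgets. Bounded convergence shows that the limit superior of the probability in question is at most $\eta$. ∎

### 5.5 Rings

Set $R=A/\delta$.

**Lemma 6.** *If $D$ is a sufficiently large constant, there is $p_*>0$ such that the following holds for all small $\delta$ and all $s\in[R,R+1]$. There is a random set $T_s$ of vertices in the annulus $\big||z|-s\big|<\sqrt\delta/2$, determined by $\Pi$ in this annulus and by independent auxiliary randomness, such that:*

*(a) every vertex of $T_s$ is separated and is held by two vertices of $T_s$;*

*(b) if a deterministic Borel set $E$ meets every circle $|z|=\rho$ with $\rho\in[s+\omega,s+2\omega]$ in length at least $\delta^2/20$, then $\mathbb P(T_s\cap E\ne\emptyset)\ge p_*$.*

*Proof.* **Cells.** Cut the plane into $N=\lceil2\pi R/\delta^2\rceil$ equal sectors, rotated by an independent uniform angle. A *cell of level $j$* is the part of a sector with $s+j\omega\le|z|<s+(j+1)\omega$. We use the levels $|j|\le2M$, where $M=\lfloor\delta^{-1/4}\rfloor$. These cells lie in the stated annulus, and each contains $(1+o(1))D$ vertices on average. Write $Q_{-i}$ for the cell $i$ levels below $Q$ in the same sector.

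There is an absolute integer $K\ge2$ such that the levels of $z$ and of any $z'\in\Phi_z(\mathcal W)$ differ by at most $K$. Whenever such points $z,z'$ lie in cells $Q,Q'$, declare $Q_{-i}$ and $Q'_{-j}$ adjacent for all $0\le i,j\le3K$. Adjacent cells differ in level by at most $4K$.

For $(t,x,y)\in\mathcal W$, the signed polar angle from $z$ to $\Phi_z(t,x,y)$ is
$$\arctan\frac{t+\delta^2x/2}{|z|+\delta y}=\frac t\rho+O\!\left(\frac{D^2\delta^2}{R}\right)$$
for any $\rho=|z|+O(D\delta)$. So each value of $t$ accounts for $O(D^2)$ sectors. Closed neighbourhoods in the cell graph therefore have size at most $\Delta=CD^3$.

A cell is *bad* if its level is in $[1,M]$ and it contains a bad vertex. Given the rotation, this has probability at most $4D\eta$, by Lemma 5 and (F2). Cells at pairwise graph distances greater than 2 are bad independently, since the relevant regions are disjoint. Fix $D$ so large that
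$$\zeta:=(2\Delta)^{12K+4}\cdot4D\eta\le1/20.$$

**A surface avoiding the bad cells.** Let $U$ be the set of cells reachable from the cells of level at most 0 by steps to an adjacent cell that is either of lower level or bad. We claim that a cell $Q$ of level $m\ge1$ satisfies
$$\mathbb P(Q\in U)\le2\zeta^{\lceil m/(12K)\rceil}.\tag{3}$$

Follow a permitted path to $Q$. Whenever it steps to a bad cell, mark that cell and jump to the last cell of the path within graph distance 2 of it. Then continue from there. The marked cells have pairwise distances greater than 2.

The shortened path consists of $i$ descending steps and $j$ marked moves, each marked move using at most three edges. Hence $12Kj-i\ge m$. For a given $j$, the number of possible shortened paths ending at $Q$, including their marks, is at most
$$\sum_{i\le12Kj}2^{i+j}\Delta^{i+3j}\le(2\Delta)^{(12K+4)j}.$$
Summing over $j\ge m/(12K)$ gives (3).

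Since $N$ is polynomial in $1/\delta$, (3) shows that whp $U$ has no cell above level $M-3K$. If it has one, set $T_s=\emptyset$. Otherwise let $\Sigma$ be the set of free vertices whose cell $Q$ satisfies
$$Q\notin U,\qquad Q_{-3K}\in U.$$

**Every $v\in\Sigma$ has a gadget with all ends in $\Sigma$.** The cell $Q$ of $v$ has level in $[1,M]$. It is not bad, since it is adjacent to $Q_{-3K}\in U$. So $v$ has both gadgets.

- If $Q_{-K-1}\in U$, use the up-gadget. The cell $Q'$ of an end is between 1 and $K$ levels above $Q$. Then $Q'\notin U$, as otherwise $Q\in U$. Also $Q'_{-3K}\in U$, since it is a lower neighbour of $Q_{-K-1}$.
- If $Q_{-K-1}\notin U$, use the down-gadget. Now $Q'$ is between 1 and $K$ levels below $Q$. Then $Q'\notin U$, as otherwise $Q_{-K-1}\in U$. Also $Q'_{-3K}\in U$, since it is a lower neighbour of $Q_{-3K}$.

Let $T_s$ be the union of all gadgets at vertices of $\Sigma$ whose ends lie in $\Sigma$. Then $\Sigma\subseteq T_s$, and (a) holds.

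**Density.** By (F3) and (3), a cell of level 1 meets $T_s$ with probability at least $\frac13-\frac1{10}-o(1)\ge\frac15$. So the band of level 1 contains at least $N/5$ points of $T_s$ on average.

Shrink $E$ to a subset of this band that meets each of its circles in angular measure exactly $\delta^2/(40R)$. The law of $T_s$ is rotation invariant, so $\mathbb E|T_s\cap E|\ge1/200$. Also $\mathbb E|T_s\cap E|^2\le\mathbb E|\Pi\cap E|^2\le D^2$. The Cauchy–Schwarz inequality gives (b). ∎

### 5.6 The refuge

Let $S$ consist of the separated vertices in $B(0,R)$, together with the sets $T_s$ for
$$s=R,\ R+\sqrt\delta,\ R+2\sqrt\delta,\ \dots,\qquad s\le R+\tfrac14.$$
These rings are independent, and all vertices of $S$ are separated.

For points $v,c$ with $\delta^2<|v-c|\le1$, let $f=(v-c)/|v-c|$. Let $f^\perp$ be a perpendicular unit vector with $\langle f^\perp,v\rangle\le0$. Put $u_\psi=\cos\psi\,f^\perp+\sin\psi\,f$ and
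$$E(v,c)=\{v+\rho u_\psi:\ 0.1\le\psi\le0.2,\ \ 1-\delta^2/20\le\rho\le1\}.$$
For $w=v+\rho u_\psi$ in this set, $\langle w-c,u_\psi\rangle=\rho+|v-c|\sin\psi>1$. Hence
$$E(v,c)\subseteq B(v,1)\setminus B(c,1).\tag{4}$$

**Claim.** *Whp $S$ meets $E(v,c)$ for every such pair of vertices with $E(v,c)\subseteq B(0,R+\frac14)$.*

Fix $v,c$ and add them to $\Pi$. Consider the arc given by $\rho=1-\delta^2/40$ and $0.11\le\psi\le0.19$. Discs of radius $\delta^2/40$ centred on this arc lie in $E(v,c)$. Some subarc of angle $0.02$ lies entirely inside or entirely outside $B(0,R-\delta)$.

In the first case, $E(v,c)\cap B(0,R)$ contains $\kappa\delta^{-1/2}$ sets of area $1/\lambda$ at mutual distances greater than $2\delta^2$. By (F3), each independently contains a separated vertex with probability at least $1/3$.

In the second case $|v|\ge R-2\to\infty$, so the norm along the subarc covers an interval of length at least $\kappa$. Then Lemma 6(b) applies to $E(v,c)$ for $\kappa\delta^{-1/2}$ of the rings. At most two rings are affected by adding $v$ and $c$.

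In either case the failure probability is at most $\exp(-\kappa p_*\delta^{-1/2})$. The expected number of relevant pairs is polynomial in $1/\delta$, so (F2) proves the claim.

Clearly $|S|\ge2$ whp. We check that, on the event of the claim, $S$ is a refuge. Let $v\in S$, let $c$ be a neighbour of $v$, and put $\nu=v/|v|$.

Suppose first that $|v|\le R$. Then $\langle u_\psi,\nu\rangle\le0.2$, so points of $E(v,c)$ have squared norm at most $R^2+0.4R+1\le(R+\frac14)^2$. The claim and (4) give an escape.

Otherwise $v$ belongs to a ring and is held by some $w,w'\in S$. If one of these lies outside $N[c]$, it is an escape. If not, then $c$ is in their lens, so $|c|>|v|$. This gives $\langle f,\nu\rangle\le1/(2|v|)=o(1)$. Since $\langle f^\perp,\nu\rangle\le0$ and the squares of these two inner products sum to 1,
$$\langle u_\psi,\nu\rangle\le-\sin(0.1)+o(1).$$
Points of $E(v,c)$ therefore have norm at most $|v|-0.09\le R+\frac14$. Again the claim and (4) give an escape.

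So whp there is a refuge inside $B(0,R+1)$. This event depends only on the points in $B(0,R+2)$. Finally, $R/L=A(nr^5/2)^{1/3}\le1/4$ if $a_2$ is small. By (F1), part 1 of Theorem 1 follows. ∎

## 6. The upper bound in the plane

### 6.1 Peaks are unlikely

We return to the layered model, now with large intensity $\mu$. For a point $u$ and integers $\theta$ and $h\ge1$, the *needle* $Z(u,\theta,h)$ consists of the points in the layer of $u$ whose displacement from $u$ satisfies
$$-2h\le\Delta y\le-h,\qquad|\Delta x+2\theta\Delta y|\le h^2.$$
It is *occupied* if it contains a Poisson point.

A *$(\theta,h)$-escape* from $u$ is a point $w$ in a layer $t(u)+\varepsilon$, $\varepsilon=\pm1$, such that $H=y(w)-y(u)-\varepsilon\theta$ satisfies
$$H\ge-2h,\qquad|b(u,w)|\le6h^2+4h|H|.\tag{5}$$

Let $\ell_0$ be a large integer, and put
$$\ell_{k+1}=\ell_k^7,\qquad\alpha_k=5+\sum_{j<k}1/\ell_j\le6.$$

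Let $S\subset\mathbb Z\times\mathbb R^2$ be any finite set, and let $v\in S$ and $\sigma\in\mathbb R$. Call $(\theta,h)$ *$k$-admissible* if $|\theta-\lfloor\sigma\rfloor|\le\ell_k$ and $h\le\ell_k$. The *$k$-descendants* of $(v,\sigma)$ are the points reachable from $v$ within $S$ by at most $\ell_k$ escapes with $k$-admissible parameters.

The pair $(v,\sigma)$ is a *$k$-peak* of $S$ if every $k$-descendant $u$ satisfies:

- **(P1)** $y(u)-y(v)\le1+\sigma\,(t(u)-t(v))-\alpha_k\,(t(u)-t(v))^2$;
- **(P2)** whenever $(\theta,h)$ is $k$-admissible and $Z(u,\theta,h)$ is occupied, $S$ contains a $(\theta,h)$-escape from $u$.

These notions are invariant under the maps $\gamma(p)=\mathrm{sh}_\theta(p)+m$ with $\theta\in\mathbb Z$ and $m\in\mathbb Z^3$, which add $\theta$ to all slopes. Every pair $(v,\sigma)$ is the image under such a map of a *standard* pair, meaning one with $v\in\{0\}\times[0,1)^2$ and $0\le\sigma<1$.

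**Lemma 7.** *For suitable constants $\ell_0,\mu_0$ and all $\mu\ge\mu_0$, there are events $\mathcal B_k$ such that:*

- *$\mathcal B_k$ depends only on the layers $|t|\le2\ell_k$;*
- *$\mathbb P(\mathcal B_k)\le\ell_k^{-10000}$;*
- *$\mathcal B_k$ occurs whenever some finite set has a standard $k$-peak.*

*Proof.* Let $\mathcal B_0$ be the event that $Z(u,0,1)$ is unoccupied for some $u\in\{0\}\times[0,1)^2$. Each such needle contains one of two fixed rectangles of area $1/2$, so $\mathbb P(\mathcal B_0)\le2e^{-\mu/2}$. This is small enough once $\mu_0\ge1$ is chosen in terms of $\ell_0$. A $(0,1)$-escape loses at most 2 in height, whereas (P1) forces an escape from a standard $0$-peak to lose at least 3. So such a peak implies $\mathcal B_0$.

Now write $\ell=\ell_k$, $\Lambda=\ell^7$ and $\alpha=\alpha_k$. Let $\mathcal B_{k+1}$ be the union of the following two events.

1. Some needle $Z(u,\theta,\ell)$ with $|t(u)|,|\theta|\le\Lambda$ and $|x(u)|,|y(u)|\le\Lambda^6$ is unoccupied.
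2. The images of $\mathcal B_k$ under eight maps $\gamma$ occur, where all parameters of these maps are at most $\Lambda^6$ in absolute value, and their layer shifts lie in $[-\Lambda,\Lambda]$ and differ pairwise by at least $5\ell$.

This event depends only on the layers $|t|\le2\Lambda$. Each needle in the first event contains one of at most $\Lambda^{25}$ fixed parallelograms of area $\ell$. In the second event there are at most $\Lambda^{25}$ choices for each map, and the eight events are independent. For large $\ell_0$ it follows that
$$\mathbb P(\mathcal B_{k+1})\le\Lambda^{25}e^{-\ell}+\big(\ell^{175-10000}\big)^8\le\Lambda^{-10000}.$$

Suppose that $(v,\sigma)$ is a standard $(k+1)$-peak and that the first event fails. We show that the second occurs.

By (P1), the descendants of $(v,\sigma)$ satisfy
$$y\le2+|t|-(\alpha+1/\ell)t^2\le2.$$
Each escape loses at most $3\Lambda$ in height, so they also satisfy $y\ge-3\Lambda^2$. By (5), each escape changes $x$ by $O(\Lambda^4)$. Thus all descendants have $|t|\le\Lambda$ and $|x|,|y|=O(\Lambda^5)$.

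Let $j(u)$ be the least number of admissible escapes needed to reach the descendant $u$. For $0\le s\le210\ell^2$, let $u_s$ be a descendant maximising
$$F_s(u)=y(u)+\alpha\,t(u)^2-s\,t(u)-j(u)/\ell.$$
Put $t_s=t(u_s)$ and $\sigma_s=s-2\alpha t_s$. Since
$$0\le F_s(v)\le F_s(u_s)\le2+(s+1)|t_s|-t_s^2/\ell-j(u_s)/\ell,$$
we have $|t_s|,|\sigma_s|=O(\ell^3)$ and $j(u_s)=O(\ell^6)$.

Consequently every $k$-descendant $w$ of $(u_s,\sigma_s)$ is a $(k+1)$-descendant of $(v,\sigma)$, with $j(w)\le j(u_s)+\ell$. The inequality $F_s(w)\le F_s(u_s)$ now gives (P1) for $(u_s,\sigma_s)$, and (P2) is inherited. So **each $(u_s,\sigma_s)$ is a $k$-peak**.

It remains to find eight of these peaks in distant layers. Comparing maximisers shows that $t_s$ is nonincreasing in $s$. We claim that $t_{s+6\ell}<t_s$.

If not, then $u=u_s$ maximises both $F_s$ and $F_{s+6\ell}$. Take $\theta=\lfloor\sigma_s\rfloor+3\ell$. The needle $Z(u,\theta,\ell)$ is occupied, so by (P2) there is a $(\theta,\ell)$-escape $w\in S$. It is a descendant, and with $\varepsilon=t(w)-t(u)$,
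$$F_s(w)-F_s(u)\ge\varepsilon(\theta-\sigma_s)-2\ell+\alpha-1/\ell .$$
If $\varepsilon=1$, the right side is positive. If $\varepsilon=-1$, it exceeds $-5\ell$, so $F_{s+6\ell}(w)>F_{s+6\ell}(u)$. Both cases contradict maximality.

Thus the values $s=30\ell^2i$, for $0\le i\le7$, give eight $k$-peaks whose layers differ pairwise by at least $5\ell$. The maps carrying standard pairs to these peaks have parameters of size $O(\Lambda^5)$. By induction, the second event occurs. ∎

### 6.2 Dismantling

By [1, 3] we may assume $r\le n^{-1/6}$, so $L\ge n^{1/6}$. Take $\delta=1/(48L)$. Then $\mu=nr^5/(2\cdot48^3)\ge\mu_0$ if $A_2$ is large. In particular $\lambda\ge L^3$. Let $V$ be the set of points of $\Pi$ in the square.

We first show that deleting dominated vertices leads to a set $S\subseteq V$ with the following property:
$$\text{for all }v\in S\text{ and }c\in V\text{ with }|c|<|v|,\quad S\cap N[v]\not\subseteq N[c].\tag{6}$$
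Maintain a map $\pi:V\to S$ that fixes $S$, sends adjacent vertices to adjacent or equal vertices, and does not increase norms. Initially $S=V$ and $\pi$ is the identity. If (6) fails for $v,c$, then $S\cap N[v]\subseteq N[\pi(c)]$ and $|\pi(c)|<|v|$. So $v$ is dominated in the graph induced on $S$. Delete $v$, and redirect its preimages to $\pi(c)$. This preserves the properties of $\pi$, and the process terminates.

Let $v_0$ be a vertex of $S$ of largest norm $\rho$. If $\rho\le1/2$, then $S$ is a clique and the graph is cop-win. We bound the probability of the two remaining cases. Let $\nu,e$ be the radial and tangential unit vectors at $v_0$. Every $w\in S$ satisfies
$$\langle w-v_0,\nu\rangle\le-|w-v_0|^2/(2\rho).\tag{7}$$

**Case 1: $1/2<\rho\le\sqrt L$.** Put $a=1/(10\rho)$. Consider the points $c=v_0-s\nu+\tau e$ with $a\le s\le2a$ and $|\tau|\le a^2$. They have $|c|<\rho$. By (7), every $w\in S\cap N[v_0]$ satisfies
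$$|w-c|^2\le|w-v_0|^2(1-s/\rho)+2a^2+s^2+\tau^2\le1-3a^2.$$
By (6), this rectangle of points $c$ contains no vertex. Its area is at least $L^{-3/2}/500$. By (F2), Case 1 has probability at most $n\exp(-L^{3/2}/500)$.

**Case 2: $\rho>\sqrt L$.** Choose $k$ so that $\ell=\ell_k$ satisfies $L^{1/700}<\ell\le L^{1/100}$. Pull $S$ and $\Pi$ back by $\Phi_{v_0}$, taking $t$ to be the integer nearest to the tangential coordinate. Complete the layers by independent Poisson points in $|x|\ge\delta^{-2}$. We show that the origin, with slope $0$, is a $k$-peak of $S$.

By (7) and $\rho\le L$, a point of $S$ with tangential coordinate $X$ has $y\le-24X^2\le-6t^2$. This gives (P1). As in Lemma 7, descendants satisfy $|t|\le\ell$, $-3\ell^2\le y\le0$ and $|x|=O(\ell^5)$.

For (P2), let $u$ be a descendant, and let $c$ be a Poisson point in an admissible needle $Z(u,\theta,h)$. Write $(x_c,y_c)$ for its displacement from $u$. Then $|x_c|\le5\ell^2$, so $c$ comes from $\Pi$. In the plane, $c-u$ has length $o(1)$ and direction $-\nu+o(1)$. Also $u/|u|=\nu+o(1)$, because $\ell=o(\sqrt L)$. Hence $|c|<|u|$. Moreover $c$ lies in the convex hull of $u$ and $B(0,L/2)$, so $c\in V$.

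By (6), there is $w\in S$ with $|w-u|\le1<|w-c|$. Write
$$w-u=\xi e+\delta Y\nu,\qquad b'=(1-|w-u|^2)/\delta^2.$$
Expanding $|w-c|^2>1$ gives
$$0\le b'<-\xi x_c+2Y|y_c|+y_c^2+o(1).\tag{8}$$
We have $Y\le3\ell^2$ and $|\xi|\le1$, so (8) yields $|Y|=O(\ell^2)$ and $b'=O(\ell^3)$. From $\xi^2=1-\delta^2(b'+Y^2)$ we obtain
$$\xi=\varepsilon\Big(1-\tfrac12\delta^2\big(b'+Y^2+o(1)\big)\Big),\qquad\varepsilon=\pm1.$$
Thus $w$ lies in layer $t(u)+\varepsilon$, and $b(u,w)=b'+o(1)$.

Put $H=Y-\varepsilon\theta$. Since $|x_c+2\theta y_c|\le h^2$, inequality (8) gives
$$0\le b'<h^2+y_c^2+2|y_c|H+o(1).$$
As $h\le|y_c|\le2h$, this implies (5). So $w$ is a $(\theta,h)$-escape, which proves (P2).

Therefore, in Case 2, the event $\mathcal B_k$ occurs for the process $\Pi\setminus\{v_0\}$ in the chart at $v_0$, however the layers are completed. By Lemma 7 and (F2), Case 2 has probability at most $n\ell^{-10000}\le1/n$, since $\ell\ge n^{1/4200}$.

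The Poisson graph thus fails to be cop-win with probability $O(1/n)$. By (F1), $G_2(n,r)$ fails to be cop-win with probability $O(n^{-1/2})$. This completes the proof of Theorem 1. ∎
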